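\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sand}{\mathrm{Sandwich}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\lft}{\vartriangleleft}
\newcommand{\rgt}{\vartriangleright}

\title{A complexity dichotomy for sandwich problems\\ with forbidden holes and antiholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the sandwich problem for a graph class $\cC$ is a vertex set together with forced and forbidden pairs; the question is whether some graph in $\cC$ contains all forced pairs and no forbidden pair as edges. We show that the sandwich problem for perfect graphs is NP-complete, which answers a question of Golumbic, Kaplan and Shamir from 1995. More generally, we classify the sandwich problems of all classes defined by a non-empty set of forbidden holes and antiholes. Such a problem is in P if both $C_4$ and its complement are forbidden, and it is NP-hard otherwise.

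The hardness results hold under a promise. For every $k\geq 5$ it is NP-hard to distinguish instances solved by a permutation graph from instances in which every solution has an induced $C_k$. The same is true for $k=4$ and interval graphs. We prove this by showing that the binary polymorphisms of these promise problems are dominated by one argument.
\end{abstract}

\section{Introduction}

In many applications, for instance in physical mapping of DNA, phylogeny and temporal reasoning, a graph is only partially known. Some pairs are certainly edges, some are certainly not, and one asks whether the remaining pairs can be decided so that the result lies in a given class. Golumbic, Kaplan and Shamir \cite{GKS} called this the \emph{sandwich problem} of the class and studied it for the main families of perfect graphs. It is tractable for split graphs, threshold graphs and cographs, and NP-complete for comparability, permutation, interval and chordal graphs. They left open the cases of strongly chordal graphs, chordal bipartite graphs and perfect graphs. The first two turned out to be NP-complete \cite{FFKS,Sritharan}. To the best of our knowledge the third has remained open.

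Several results come close to it. The sandwich problem for $C_k$-free graphs is NP-complete for every $k\geq4$ \cite{DFST}. Cameron, Chaniotis, de Figueiredo and Spirkl \cite{CCFS} proved NP-hardness for odd-hole-free and for even-hole-free graphs. Bodirsky and Guzm\'an-Pro \cite{BG} treated sandwich problems as constraint satisfaction problems (CSPs) over infinite domains and obtained, among other things, hardness for $K_4$-free perfect graphs. None of this settles the perfect case, because hardness of a sandwich problem passes neither to subclasses nor to superclasses. Gadgets that express clauses by forbidding a short hole are used in \cite{DFST,CCFS}. The difficulty is to combine them so that a satisfying assignment gives a graph with no odd hole and no odd antihole of any length.

We take the main idea from the classification of poset constraint satisfaction by Kompatscher and Pham \cite{KP}, which includes the sandwich problem for comparability graphs as one special case. Their central hard case is the one in which every binary polymorphism is \emph{dominated}, that is, it copies comparability and incomparability from one of its arguments. They also use small configurations of points to show that the dominating argument cannot change between certain regions of the domain. We apply this idea to polymorphisms that go from an ordered structure to an \emph{arbitrary} graph without induced $C_k$. It turns out that a single forbidden hole already forces a form of domination. The positive instances of the resulting reduction are solved by permutation graphs, so their perfection needs no further argument.

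The regularity that \cite{KP} obtains from Ramsey theory is replaced here by a direct argument, which moves an edge of a polymorphism through the domain. The passage from polymorphisms to a reduction is the standard one for promise CSPs \cite{BBKO}; we include its short proof.

The paper is organised as follows. In Section~\ref{sect:prelim} we state the dichotomy and introduce two geometric templates. Section~\ref{sect:algebra} defines polymorphisms and their witnesses, and Section~\ref{sect:moving} shows how witnesses can be moved. We deduce domination in Section~\ref{sect:dominated} and NP-hardness in Section~\ref{sect:hard}. Section~\ref{sect:main} collects the consequences.

\section{Preliminaries}\label{sect:prelim}

A \emph{hole} is a cycle $C_k$ with $k\geq4$, and an \emph{antihole} is the complement $\overline{C_k}$ of a hole. Thus $\overline{C_4}=2K_2$ and $\overline{C_5}=C_5$. For a set $\cF$ of graphs, $\Free(\cF)$ is the class of finite graphs with no induced subgraph in $\cF$. We write $[n]$ for $\{1,\dots,n\}$.

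\subsection{$\Sand(\cC)$}

Every class $\cC$ of finite graphs defines the following problem.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\textbf{Sandwich($\cC$):}\\
\textsc{Instance}: A finite set $V$ and two disjoint sets of two-element subsets of $V$, the \emph{forced} pairs and the \emph{forbidden} pairs.\\
\textsc{Question}: Is there a graph in $\cC$ with vertex set $V$ in which every forced pair is an edge and no forbidden pair is an edge?
}}
\medskip

Any graph on $V$ that respects the forced and forbidden pairs is called a \emph{solution} of the instance. Exchanging the two sets of pairs shows that a class and the class of its complements have equivalent sandwich problems.

\begin{example}
By the strong perfect graph theorem \cite{CRST}, the perfect graphs are $\Free(\cF)$ for the set $\cF$ of holes and antiholes of odd length. Forbidding all holes gives the chordal graphs. Forbidding all holes and antiholes of length at least five gives the weakly chordal graphs.
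\end{example}

\begin{example}
The class $\Free(\{C_4,2K_2,C_5\})$ consists of the split graphs, whose vertex set is the union of a clique and a stable set \cite{FH}. Its sandwich problem reduces to 2-SAT \cite{GKS}.
\end{example}

We will prove the following dichotomy.

\begin{theorem}\label{thm:main}
Let $\cF$ be a non-empty set of holes and antiholes. If $\cF$ contains both $C_4$ and $2K_2$, then $\Sand(\Free(\cF))$ is in P. Otherwise it is NP-hard.
\end{theorem}

\subsection{Sandwich problems as promise CSPs}\label{sect:templates}

A \emph{permutation graph} is given by finitely many points of the plane with distinct first and distinct second coordinates. Two points are adjacent if one is smaller than the other in both coordinates. Permutation graphs are perfect, are closed under complementation, and contain no hole or antihole of length at least five. An \emph{interval graph} is the intersection graph of a finite family of intervals. Interval graphs contain no hole. For these facts see \cite{Golumbic}.

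From now until the end of Section~\ref{sect:hard} we fix $k\geq4$. We define a set $D$ with binary relations $\prec$, $\lft$ and $E$, and a reference point $o$.
\begin{itemize}
\item If $k\geq5$, let $D=\Q^2$ and $o=(0,0)$. Put
\[
(a,b)\prec(c,d)\iff a<c \text{ and } b<d,\qquad
(a,b)\lft(c,d)\iff a<c \text{ and } b>d .
\]
Let $E(p,q)$ hold if $p=q$, $p\prec q$ or $q\prec p$.
\item If $k=4$, let $D$ be the set of intervals $[a,b]$ with rational $a<b$. Put
\[
[a,b]\prec[c,d]\iff a<c<b<d,\qquad [a,b]\lft[c,d]\iff b<c .
\]
Let $E(p,q)$ hold if $p\cap q\neq\emptyset$. The reference point $o=[0,0]$ is not in $D$, but we extend $\lft$ to it by the same formula.
\end{itemize}
We write $\succ$ and $\rgt$ for the converse relations. In both cases $N(p,q)$ means that $p\lft q$ or $p\rgt q$. The relations $E$ and $N$ are symmetric and disjoint, $E$ is reflexive, and $E$ contains $\prec$.

We measure distances in the maximum norm, regarding $[a,b]$ as the pair $(a,b)$. Since $\prec$ and $\lft$ are defined by strict inequalities, they survive small perturbations. They are also preserved by multiplication with a positive rational.

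We use the following \emph{reflections}, all of which preserve $E$, $N$ and $o$. For $k\geq5$ the map $(a,b)\mapsto(b,a)$ preserves $\prec$ and reverses $\lft$, while $(a,b)\mapsto(-b,-a)$ reverses $\prec$ and preserves $\lft$. For $k=4$ the map $[a,b]\mapsto[-b,-a]$ reverses both relations.

\begin{lemma}\label{lem:realise}
Consider an instance on $V$ and a map $h\colon V\to D$ that sends forced pairs into $E$ and forbidden pairs into $N$. Then the instance has a solution that is a permutation graph if $k\geq5$, and an interval graph if $k=4$.
\end{lemma}

\begin{proof}
For $k=4$ take the intersection graph of the family $(h(v))_{v\in V}$. For $k\geq5$ represent $v$ by $h(v)+(\delta_v,\delta_v)$, where the $\delta_v$ are distinct and sufficiently small. All strict inequalities between coordinates are retained and all ties are broken. Vertices with the same image under $h$ become adjacent.
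\end{proof}

A \emph{standard path} is a sequence $z_0,\dots,z_r$ in $D$ such that consecutive members are related by $\prec$ or $\succ$, and $z_i\lft z_j$ whenever $j\geq i+2$.

\begin{lemma}\label{lem:path}
For all $0\leq i<r$ there is a standard path $z_0,\dots,z_r$ with $z_i\prec z_{i+1}$.
\end{lemma}

\begin{proof}
For $k=4$ take $z_j=[2j,2j+3]$. For $k\geq5$ choose $\sigma\in\{1,-1\}$ and put
\begin{equation}\label{eq:path}
z_j=\bigl(j+\sigma(-1)^j,\;-j+\sigma(-1)^j\bigr).
\end{equation}
Then $z_{j+d}-z_j$ equals $(d,-d)$ for even $d$, and $(d,-d)\pm(2,2)$ for odd $d$. So this is a standard path, and $z_i\prec z_{i+1}$ holds for one of the two values of $\sigma$.
\end{proof}

\section{The universal-algebraic approach}\label{sect:algebra}

\subsection{Polymorphisms}

A polymorphism of a promise CSP is a homomorphism from a power of the first template to the second. In our setting only the graph that it induces on the power matters, so we take this graph as the definition. It is convenient to make adjacency reflexive.

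\begin{definition}
Let $A\subseteq D$. An \emph{$n$-ary polymorphism on $A$} is a symmetric relation $\sim$ on $A^n$ with the following properties.
\begin{enumerate}
\item[(P1)] If $E(u_i,v_i)$ for all $i\in[n]$, then $u\sim v$.
\item[(P2)] If $N(u_i,v_i)$ for all $i\in[n]$, then $u\not\sim v$.
\item[(P3)] If $w_0\sim w_1\sim\dots\sim w_{k-1}\sim w_0$, then $w_j\sim w_l$ for some distinct indices $j,l$ that are not consecutive modulo $k$.
\end{enumerate}
\end{definition}

The relation ``equal or adjacent'' of a graph without induced $C_k$ satisfies (P3). Indeed, suppose that $w_0,\dots,w_{k-1}$ violates (P3). Then non-consecutive members are distinct and non-adjacent. Consecutive members are distinct too, since $w_j=w_{j+1}$ would give $w_j\sim w_{j+2}$. So the sequence is an induced $C_k$.

For $j\in[3]$ and $(a,b)\in A^2$, let $\mu_j(a,b)$ be the triple with $a$ in position $j$ and $b$ in the other two positions. The \emph{$j$-th minor} of a ternary polymorphism $\sim$ is the binary polymorphism $\sim_j$ given by
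\[ u\sim_j v\iff \mu_j(u)\sim\mu_j(v). \]

\subsection{Types and witnesses}

A \emph{type} is a tuple $\tau\in\{\prec,\succ,\lft,\rgt\}^n$. Its \emph{support} is the set of all $i$ with $\tau_i\in\{\prec,\succ\}$. A pair $(u,v)$ of elements of $D^n$ \emph{has type $\tau$} if $u_i\mathrel{\tau_i}v_i$ for all $i$. The \emph{standard type} of $S\subseteq[n]$ has entry $\prec$ on $S$ and entry $\lft$ elsewhere.

We call a pair $(p,q)$ of elements of $D$ \emph{centred} in the following two cases:
\begin{itemize}
\item $p\lft o\lft q$ or $q\lft o\lft p$;
\item $p\prec q$ or $p\succ q$, where for $k=4$ we also require that $0$ is an interior point of $p\cap q$.
\end{itemize}
Reflections map centred pairs to centred pairs.

\begin{definition}
A \emph{witness of type $\tau$} for a polymorphism $\sim$ is a pair $(u,v)$ of type $\tau$ such that $u\sim v$ and every $(u_i,v_i)$ is centred.
\end{definition}

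Our first lemma produces witnesses.

\begin{lemma}\label{lem:choice}
There is a finite set $A_0\subseteq D$ with the following property. If $\tau$ and $\tau'$ are types of length $n$ with complementary supports, then every $n$-ary polymorphism on $D$ has a witness of type $\tau$ or $\tau'$ with all entries in $A_0$.
\end{lemma}

\begin{proof}
Consider a $k$-cycle with vertices $s,p_1,\dots,p_{k-2},t$ in this order. Call the pairs $(s,p_j)$ with $2\leq j\leq k-2$ its \emph{$s$-chords}, and the pairs $(t,p_j)$ with $1\leq j\leq k-3$ its \emph{$t$-chords}. We claim that for all $\alpha\in\{\prec,\succ\}$ and $\beta\in\{\lft,\rgt\}$ the vertices can be placed in $D$ such that
\begin{itemize}
\item the edges of the cycle are in $E$, and $N(p_j,p_l)$ holds whenever $|j-l|\geq2$;
\item all $s$-chords are centred and lie in $\alpha$, and all $t$-chords are centred and lie in $\beta$.
\end{itemize}
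For $k=4$ let $s,p_2$ be the intervals $[-4,2],[-2,4]$, in the order prescribed by $\alpha$. Let $t,p_1$ be $[-3,-1],[1,3]$, in the order prescribed by $\beta$.

For $k\geq5$ the reflections allow us to assume that $\alpha$ is $\prec$ and $\beta$ is $\lft$. Let $t,p_{k-2},\dots,p_1$ be a standard path. Then $t\lft p_j$ for all $j\leq k-3$. If we translate the path so that $t=(-\varepsilon,\varepsilon)$ for a small $\varepsilon>0$, we get $t\lft o\lft p_j$ for these $j$. Finally choose $s$ smaller than all other points with respect to $\prec$. This proves the claim.

Fix one placement for each of the four choices of $(\alpha,\beta)$, and let $A_0$ be the set of elements that occur in them. The symmetry $s\leftrightarrow t$, $p_j\leftrightarrow p_{k-1-j}$ of the cycle turns them into placements in which the roles of $s$-chords and $t$-chords are exchanged.

Now let $\tau,\tau'$ be given. For each $i$, exactly one of $\tau_i,\tau_i'$ belongs to $\{\prec,\succ\}$. So in every coordinate $i$ we can choose a placement in which the $s$-chords lie in $\tau_i$ and the $t$-chords lie in $\tau_i'$. Together these define tuples $s,p_1,\dots,p_{k-2},t\in A_0^n$. By (P1) they form a closed walk of $\sim$. By (P2) and (P3), some $s$-chord or $t$-chord belongs to $\sim$, and this is the required witness.
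\end{proof}

We keep the set $A_0$ fixed from now on.

\begin{definition}
A binary polymorphism on a set $A\supseteq A_0$ is \emph{dominated by the first argument} if it has a witness of type $(\prec,\lft)$ with all entries in $A_0$.
\end{definition}

Such a witness is a pair that is adjacent in the first coordinate, non-adjacent in the second, and adjacent in the polymorphism. This is a local version of the notion of domination in \cite{KP}. The next section shows that one witness controls all pairs of its type near $o$.

\section{Moving witnesses}\label{sect:moving}

Throughout this section $\sim$ is an $n$-ary polymorphism on $D$. We are going to prove the following.

\begin{proposition}\label{prop:move}
Suppose that $\sim$ has a witness of type $\tau$. Then there is $\delta>0$ such that the following holds for every pair $(u^*,v^*)$ of type $\tau$ whose entries are within distance $\delta$ of $o$.
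\begin{enumerate}
\item If $k\leq5$, then $u^*\sim v^*$.
\item If $k\geq6$, then there are pairs $(u',v')$ with $u'\sim v'$ arbitrarily close to $(u^*,v^*)$.
\end{enumerate}
\end{proposition}

We go from the witness to $(u^*,v^*)$ in a sequence of \emph{steps}, each of which keeps one end of the pair and replaces the other. A step moves the same end in all coordinates. Apart from that, the conditions on a step concern each coordinate separately and are invariant under reflections. So when we describe the steps in coordinate $i$, we may assume that $\tau_i$ is $\prec$ or $\lft$.

\subsection{The case $k\geq5$}

\begin{lemma}\label{lem:step}
Let $u,v,v'\in D^n$ with $u\sim v$. Suppose that for every $i\in[n]$ one of the following holds:
\begin{enumerate}
\item[(a)] $N(v_i,v_i')$, and either $u_i\prec v_i,v_i'$ or $u_i\succ v_i,v_i'$;
\item[(b)] $u_i\lft v_i'\lft v_i$ or $u_i\rgt v_i'\rgt v_i$.
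\end{enumerate}
Then for every $\varepsilon>0$ there is a $v''$ within distance $\varepsilon$ of $v'$ with $u\sim v''$. If $k=5$, then $u\sim v'$.
\end{lemma}

\begin{proof}
For each $i$ we construct points $z_1,\dots,z_{k-1}\in D$ such that
\begin{enumerate}
\item[(i)] consecutive points are in $E$, and non-consecutive points are in $N$;
\item[(ii)] $E(u_i,z_1)$ and $N(u_i,z_{k-2})$ hold;
\item[(iii)] $z_{k-1}=v_i$, $z_2=v_i'$, and $z_2,\dots,z_{k-3}$ are within distance $\varepsilon$ of $v_i'$.
\end{enumerate}
After applying reflections we may assume that $u_i\prec v_i,v_i'$ and $v_i'\lft v_i$ in case (a), and that $u_i\lft v_i'\lft v_i$ in case (b). We first satisfy (i) and (ii) with an auxiliary point $c$ in place of $u_i$.

In case (b) take a standard path $z_0,\dots,z_{k-1}$ and put $c=z_0$. Then $c\lft z_j\lft z_{k-1}$ for $2\leq j\leq k-3$.

In case (a) define $z_1,\dots,z_{k-1}$ by \eqref{eq:path}, with $\sigma(-1)^{k-2}=-1$. All first coordinates are non-negative. The second coordinate of $z_{k-2}$ is $-k+1$, and all other second coordinates are at least $-k+2$. Put $c=(-1,-k+\frac32)$. Then $c\lft z_{k-2}$, and $c\prec z_j$ for all $j\neq k-2$. Moreover $z_j\lft z_{k-1}$ for $2\leq j\leq k-3$.

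In both cases, for every $j$ with $2\leq j\leq k-3$, the triple $(c,z_j,z_{k-1})$ is ordered like $(u_i,v_i',v_i)$ along each of the two axes. Hence there are increasing bijections of the two axes that together send $c$ to $u_i$, $z_{k-1}$ to $v_i$ and $z_2$ to $v_i'$, and that send $z_2,\dots,z_{k-3}$ to within distance $\varepsilon$ of $v_i'$. Such maps preserve $E$ and $N$, so the images satisfy (i)--(iii).

Combining the coordinates gives tuples $z_1,\dots,z_{k-1}\in D^n$ with $z_{k-1}=v$. By (P1) and the assumption $u\sim v$, the sequence $u,z_1,\dots,z_{k-1}$ is a closed walk of $\sim$. By (P2), its only non-consecutive pairs that can lie in $\sim$ are the pairs $(u,z_j)$ with $2\leq j\leq k-3$. By (P3) one of them does, and we put $v''=z_j$. If $k=5$, then $j=2$ and $v''=v'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:move} for $k\geq5$]
Let $(u,v)$ be the witness. We plan six steps from $(u,v)$ to $(u^*,v^*)$, which move the ends in the order $v,v,u,u,v,v$. Each step will satisfy (a) or (b) in every coordinate, with the roles of the two ends exchanged when $u$ is moved.

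Suppose that $\tau_i$ is $\prec$. Observe that if $c\prec p,q$, then there is an $r\succ c$ with $r\lft p,q$: take its first coordinate slightly above that of $c$ and its second coordinate large. So two steps of kind (a) lead from $p$ to $q$ while $c$ is kept. By reflection the same is true if $c\succ p,q$. Choose $v^+\succ u_i,u_i^*$. Using two steps each time, move $v_i$ to $v^+$, then $u_i$ to $u_i^*$, and then $v^+$ to $v_i^*$.

Suppose that $\tau_i$ is $\lft$. Since $u_i\lft o\lft v_i$, a sufficiently small $\delta$ guarantees $u_i\lft u_i^*\lft v_i^*\lft v_i$. Move $v_i$ along the line segment to $v_i^*$ in four equal steps, and $u_i$ along the line segment to $u_i^*$ in two equal steps. All of these steps are of kind (b).

If $k=5$, six applications of Lemma~\ref{lem:step} give $u^*\sim v^*$. Now let $k\geq6$. The plan consists of finitely many points, and (a) and (b) are strict inequalities. So for all small $\varepsilon>0$ the conditions remain true when every point of the plan is perturbed by at most $\varepsilon$. By induction, Lemma~\ref{lem:step} gives after each step a pair in $\sim$ within distance $\varepsilon$ of the planned pair. The last of these is within distance $\varepsilon$ of $(u^*,v^*)$.
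\end{proof}

\subsection{The case $k=4$}

\begin{lemma}\label{lem:step4}
Let $u,v,v'\in D^n$ with $u\sim v$. Suppose that for every $i$ the interval $v_i'$ meets $v_i$, and that some closed interval $z_i$, possibly a single point, meets $u_i$ and $v_i'$ but not $v_i$. Then $u\sim v'$.
\end{lemma}

\begin{proof}
After enlarging the $z_i$ slightly we may assume that $z\in D^n$. We have $u\sim z\sim v'\sim v\sim u$ and $z\not\sim v$. So (P3) implies $u\sim v'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:move} for $k=4$]
Let $(u,v)$ be the witness. Fix $i$ and write $u_i=[a,b]$, $v_i=[c,d]$, $u_i^*=[a^*,b^*]$ and $v_i^*=[c^*,d^*]$. Since $(u_i,v_i)$ is centred, the following holds for sufficiently small $\delta$.
\begin{itemize}
\item If $\tau_i$ is $\prec$, then $a<c<a^*<c^*<b^*<d^*<b<d$. Choose $l,m$ with $c^*<l<m<b^*$.
\item If $\tau_i$ is $\lft$, then $a<b<a^*<b^*<c^*<d^*<c<d$. Choose $l,m,y$ with $c^*<l<m<d^*$ and $a^*<y<b^*$.
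\end{itemize}
We make the five steps in the following table.
\[
\begin{array}{c|c|cc|cc}
 & & \multicolumn{2}{c|}{\tau_i\text{ is }\prec} & \multicolumn{2}{c}{\tau_i\text{ is }\lft}\\
\text{step}&\text{end moved}&\text{new interval}&z_i&\text{new interval}&z_i\\
\hline
1&v&[a,m]&\{a\}&[m,d]&[b,m]\\
2&v&[l,d]&\{b\}&[l,d]&[b,l]\\
3&u&[m,d]&\{d\}&[a,y]&[y,l]\\
4&u&[a^*,b^*]&\{l\}&[a^*,b^*]&[b^*,l]\\
5&v&[c^*,d^*]&\{c^*\}&[c^*,d^*]&[b^*,c^*]
\end{array}
\]
In every step the new interval meets the one it replaces. The set $z_i$ meets the new interval and the current interval at the other end, and it is disjoint from the replaced interval. So five applications of Lemma~\ref{lem:step4} give $u^*\sim v^*$.
\end{proof}

\section{Dominated polymorphisms}\label{sect:dominated}

We now move several witnesses onto one cycle in order to contradict (P3). Call a sequence $w_0,\dots,w_{k-1}\in D^n$, together with some ordered pairs of cyclically consecutive members, a \emph{frame} if the following holds. The chosen pairs are called \emph{special}.
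\begin{itemize}
\item Non-consecutive members are in $N$ in every coordinate.
\item Consecutive members that do not form a special pair are related by $\prec$ or $\succ$ in every coordinate.
\item Every special pair has a type.
\item If $k\geq6$, then the special pairs are pairwise disjoint.
\end{itemize}

\begin{lemma}\label{lem:frame}
No polymorphism on $D$ has witnesses for the types of all special pairs of a frame.
\end{lemma}

\begin{proof}
Suppose that $\sim$ has such witnesses. Multiply all entries of the frame by a small positive rational, so that Proposition~\ref{prop:move} applies to every special pair. If $k\leq5$, all special pairs now belong to $\sim$. If $k\geq6$, we replace each special pair by a nearby pair that belongs to $\sim$. This can be done independently because the pairs are disjoint, and small perturbations preserve the first two conditions on a frame.

In both cases we obtain a closed walk of $\sim$ of length $k$, by (P1). By (P2) none of its non-consecutive pairs lies in $\sim$. This contradicts (P3).
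\end{proof}

Given a polymorphism on $D$, we call $S\subseteq[n]$ \emph{heavy} if there is a witness for the standard type of $S$.

\begin{lemma}\label{lem:intersect}
Any two heavy sets intersect.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be disjoint. We build a frame with the special pairs $(w_0,w_1)$ and $(w_3,w_2)$, using Lemma~\ref{lem:path} in each coordinate $i$.
\begin{itemize}
\item For $i\in S$, let $w_3,\dots,w_{k-1},w_0,w_1,w_2$ be a standard path with $w_0\prec w_1$. Then $w_3\lft w_2$.
\item For $i\in T$, let $w_0,w_{k-1},\dots,w_3,w_2,w_1$ be a standard path with $w_3\prec w_2$. Then $w_0\lft w_1$.
\item For all other $i$, let $w_3,\dots,w_{k-1},w_0,z,w_1,w_2$ be a standard path, where $z$ is an additional point that we discard. Then $w_0\lft w_1$ and $w_3\lft w_2$.
\end{itemize}
The two special pairs have the standard types of $S$ and $T$. By Lemma~\ref{lem:frame}, $S$ and $T$ are not both heavy.
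\end{proof}

\begin{lemma}\label{lem:singleton}
For every ternary polymorphism on $D$, one of the sets $\{1\}$, $\{2\}$, $\{3\}$ is heavy.
\end{lemma}

\begin{proof}
Choose three edges $e_1,e_2,e_3$ of the cycle $w_0,\dots,w_{k-1}$, pairwise disjoint if $k\geq6$, and orient them arbitrarily. In coordinate $i$, place the path that remains after deleting $e_i$ as a standard path. The result is a frame with special pairs $e_1,e_2,e_3$, and the type $\tau^i$ of $e_i$ has support $[3]\setminus\{i\}$. By Lemma~\ref{lem:frame}, some $\tau^i$ has no witness. By Lemma~\ref{lem:choice}, the standard type of $\{i\}$ then has one.
\end{proof}

\begin{theorem}\label{thm:dominated}
There is a finite set $A$ with $A_0\subseteq A\subseteq D$ such that every ternary polymorphism on $A$ has exactly one minor that is dominated by the first argument.
\end{theorem}

\begin{proof}
First let $\sim$ be a ternary polymorphism on all of $D$. By Lemma~\ref{lem:singleton}, some $\{i\}$ is heavy.

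If $\sim_j$ is dominated by the first argument, then applying $\mu_j$ to its witness shows that $\{j\}$ is heavy. Lemma~\ref{lem:intersect} gives $j=i$. If $\sim_j$ is not dominated by the first argument, then by Lemma~\ref{lem:choice} it has a witness of type $(\lft,\prec)$. Applying $\mu_j$ shows that $[3]\setminus\{j\}$ is heavy, and Lemma~\ref{lem:intersect} gives $j\neq i$. So $\sim_i$ is the only minor that is dominated by the first argument.

Now write $D$ as the union of a chain of finite sets $A_0\subseteq A_1\subseteq\cdots$. Call a ternary polymorphism on $A_m$ \emph{bad} if it violates the conclusion of the theorem. Whether it is bad depends only on its restriction to $A_0^3$. In particular, a bad polymorphism on $A_{m+1}$ restricts to a bad polymorphism on $A_m$. If every $A_m$ had a bad polymorphism, K\H{o}nig's lemma would give an infinite chain of them. Its union would be a bad polymorphism on $D$, which we have excluded. So we can take $A=A_m$ for some $m$.
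\end{proof}

\section{The NP-hardness of the promise problem}\label{sect:hard}

An instance of positive 1-in-3-SAT is a set of clauses, each of which is a triple of distinct variables. It is satisfiable if some assignment makes exactly one variable of every clause true. This problem is NP-complete \cite{Schaefer}.

\begin{theorem}\label{thm:promise}
For every $k\geq4$ there is a polynomial-time map from instances $\Phi$ of positive 1-in-3-SAT to sandwich instances $I_\Phi$ with the following properties.
\begin{enumerate}
\item If $\Phi$ is satisfiable, then $I_\Phi$ has a solution that is a permutation graph if $k\geq5$, and an interval graph if $k=4$.
\item If $\Phi$ is unsatisfiable, then every solution of $I_\Phi$ contains an induced $C_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the set from Theorem~\ref{thm:dominated}; it depends only on $k$. We may assume that every variable occurs in a clause. The vertex set $V$ of $I_\Phi$ consists of
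\begin{itemize}
\item the elements of $A$;
\item a vertex $(x,a,b)$ for every variable $x$ and all distinct $a,b\in A$;
\item a vertex $(K,a_1,a_2,a_3)$ for every clause $K$ and all pairwise distinct $a_1,a_2,a_3\in A$.
\end{itemize}
For a variable $x$ define $\iota_x\colon A^2\to V$ by $\iota_x(a,a)=a$, and $\iota_x(a,b)=(x,a,b)$ for $a\neq b$. For a clause $K=(x_1,x_2,x_3)$ define $\iota_K\colon A^3\to V$ by
\[ \iota_K(\mu_j(a,b))=\iota_{x_j}(a,b)\qquad(j\in[3],\ a,b\in A), \]
and by $\iota_K(a_1,a_2,a_3)=(K,a_1,a_2,a_3)$ on triples with pairwise distinct entries. This map is well defined and injective.

For every clause $K$ and all distinct $u,v\in A^3$, we declare the pair $\{\iota_K(u),\iota_K(v)\}$ forced if $E(u_i,v_i)$ holds for all $i$, and forbidden if $N(u_i,v_i)$ holds for all $i$. Should some pair be declared both forced and forbidden, we output instead a fixed instance whose only solution is $C_k$.

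Suppose that $\Phi$ has a satisfying assignment. Define $h\colon V\to A$ as follows. Put $h(a)=a$ for $a\in A$. Put $h(x,a,b)=a$ if $x$ is true, and $h(x,a,b)=b$ if $x$ is false. Put $h(K,a_1,a_2,a_3)=a_j$, where $j$ is the position of the true variable of $K$. Then $h\circ\iota_K$ is the projection to that position. So $h$ sends forced pairs into $E$ and forbidden pairs into $N$. In particular no pair is both forced and forbidden, and (1) follows from Lemma~\ref{lem:realise}.

Conversely, let $G$ be a solution of $I_\Phi$ without induced $C_k$. Then we are not in the exceptional case. Pull back the relation ``equal or adjacent in $G$'' along $\iota_K$ and $\iota_x$. This gives a ternary polymorphism $\sim^K$ on $A$ for every clause $K$, and a relation $\sim^x$ on $A^2$ for every variable $x$. If $K=(x_1,x_2,x_3)$, then the $j$-th minor of $\sim^K$ is $\sim^{x_j}$. Make $x$ true if and only if $\sim^x$ is dominated by the first argument. By Theorem~\ref{thm:dominated}, every clause contains exactly one true variable. This proves (2).
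\end{proof}

\section{Main Results}\label{sect:main}

Theorem~\ref{thm:promise} gives hardness for whole ranges of graph classes. We state this first, and then derive the dichotomy.

\subsection{Perfect graphs and other intermediate classes}

\begin{theorem}\label{thm:between}
The problem $\Sand(\cC)$ is NP-hard in each of the following cases.
\begin{enumerate}
\item $\cC$ contains all permutation graphs, and $\cC\subseteq\Free(\{H\})$ for some hole or antihole $H$ with at least five vertices.
\item $\cC$ contains all interval graphs, and $\cC\subseteq\Free(\{C_4\})$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) we may assume that $H=C_k$, because the permutation graphs are closed under complementation. In case (2) let $k=4$. By Theorem~\ref{thm:promise}, $\Phi$ is satisfiable if and only if $I_\Phi$ has a solution in $\cC$.
\end{proof}

\begin{corollary}
The sandwich problem for perfect graphs is NP-complete.
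\end{corollary}

\begin{proof}
Permutation graphs are perfect, and no perfect graph contains an induced $C_5$. So the problem is NP-hard by Theorem~\ref{thm:between}(1). It is in NP because perfect graphs can be recognised in polynomial time \cite{CCLSV,CRST}.
\end{proof}

Theorem~\ref{thm:between}(1) applies in the same way to the weakly chordal graphs and the perfectly orderable graphs (with $H=C_5$), and to the graphs without asteroidal triples (with $H=C_6$). The two parts of the theorem also give a common proof of the known hardness results for permutation, comparability, interval, chordal, strongly chordal, $C_k$-free, odd-hole-free and even-hole-free graphs.

\subsection{A complexity dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\cF$ contains neither $C_4$ nor $2K_2$. Then all its members have at least five vertices, so $\Free(\cF)$ contains all permutation graphs. Since $\cF$ is non-empty, Theorem~\ref{thm:between}(1) applies.

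Suppose that $\cF$ contains exactly one of the two graphs. After passing to complements we may assume that this is $C_4$. Every member of $\cF$ is then a hole or an antihole with at least six vertices, and such an antihole contains an induced $C_4$. So $\Free(\cF)$ contains all interval graphs, and Theorem~\ref{thm:between}(2) applies.

Finally suppose that $\cF$ contains both graphs. This case is known \cite{GKS,ADR}, and we recall the argument. Every hole with at least six vertices contains an induced $2K_2$, and every antihole with at least six vertices contains an induced $C_4$. So $\Free(\cF)$ is either $\Free(\{C_4,2K_2,C_5\})$ or $\Free(\{C_4,2K_2\})$. By \cite{BHPT}, a graph lies in the second class if and only if its vertices can be partitioned into a clique $X$, a stable set $Y$ and a set $Z$, where $Z$ is empty or induces a $C_5$, and every vertex of $Z$ is adjacent to all of $X$ and to none of $Y$. The first class is obtained by requiring $Z=\emptyset$ \cite{FH}.

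We try all $O(|V|^5)$ choices of $Z$, and of a $5$-cycle on it, that are compatible with the instance. It remains to distribute the other vertices to $X$ and $Y$ such that
\begin{itemize}
\item no forbidden pair lies inside $X$ or between $X$ and $Z$, and
\item no forced pair lies inside $Y$ or between $Y$ and $Z$.
\end{itemize}
This is an instance of 2-SAT, so the problem is in P.
\end{proof}

\begin{corollary}
Let $\cF$ be a set of holes and antiholes such that membership in $\Free(\cF)$ is in NP; for instance, let $\cF$ be finite. Then $\Sand(\Free(\cF))$ is in P if $\cF$ is empty or contains both $C_4$ and $2K_2$, and it is NP-complete otherwise. \hfill$\square$
\end{corollary}

\end{document}
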